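\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
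\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Kazhdan-Laumon categories beyond Category $\mathcal O$]{Kazhdan-Laumon categories beyond Category $\mathcal O$, Schwartz space, and the semi-infinite flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morton-Ferguson related the Borel-equivariant part of the Kazhdan-Laumon category to Iwahori-invariant Schwartz functions and to Iwahori-equivariant sheaves on the semi-infinite flag variety. We remove the Borel equivariance from both results. We map the linearized Grothendieck group of the full Kazhdan-Laumon category onto a natural subspace of the Braverman-Kazhdan Schwartz space, and determine the kernel. The simple objects that give functions on the semi-infinite flag variety are exactly the torus-equivariant ones. We then show that the whole torus-equivariant Kazhdan-Laumon category is a full subcategory of the category of semi-infinite sheaves, realized as graded Hecke eigensheaves.
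\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split, simply connected, semisimple group over $\kappa=\mathbb F_q$, with Borel subgroup $B=TU$ and Weyl group $W$. In \cite{KL}, D.~Kazhdan and G.~Laumon built an abelian category $\cA$ out of $|W|$ copies of the category of perverse sheaves on $X=G/U$, attached to one another by Fourier transforms. Its foundations were developed in \cite{P}, and its $D$-module analogue in \cite{BBP}. Over a local field $k$ with ring of integers $\cO$ and residue field $\kappa$, the corresponding transforms $\Phi_w$ act on the Schwartz space $\cS$ of A.~Braverman and Kazhdan \cite{BK}.

C.~Morton-Ferguson \cite{MF1} connected these two theories for the subcategory $\cA_B$ glued from $\Perv_B(G/B)$, which has finitely many simple objects. He identified the linearized Grothendieck group of its mixed version with the $I\times T(\cO)$-invariants in a subspace $\cS_0\subset\cS$, where $I$ is the Iwahori subgroup. He then embedded $\cA_B$ in the category of Iwahori-equivariant sheaves on the semi-infinite flag variety \cite[Theorems 1.3 and 1.4]{MF1}, and proposed extending this to all of $\cA$. The later papers \cite{MF2,MF3} study Grothendieck groups over the finite field. To our knowledge, the comparison with the local field has been available only for sheaves constructible along Schubert cells.

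Our first result treats all of $\cA$ at the level of functions. Let $E$ inflate a function on $X(\kappa)$ to $X(\cO)$ and extend it by zero to $X(k)$. The space $\cS_0$ is spanned by the functions $\Phi_wEf$. Write $\cA_{\mathrm m}$ for the mixed version of $\cA$, and $\tr$ for the trace of Frobenius.

\begin{theorem}\label{thm:A}
There is a unique linear map $\Theta:K_0(\cA_{\mathrm m})\otimes\mathbb C\to\cS_0$ such that, for every object $A=(A_w)_{w\in W}$ and every $w$, the functions $\Phi_w\Theta[A]$ and $E\tr A_w$ agree on $X(\cO)$. Moreover:
\begin{enumerate}
\item $\Theta$ is surjective and $G(\kappa)\times W$-equivariant, and $\Theta[j_{e!}K]=E\tr K$. Its kernel consists of the classes whose $|W|$ trace functions all vanish.
\item The analogous maps $\Theta_n$ for the unramified extensions $k_n/k$ are jointly injective on $K_0(\cA_{\mathrm m})$.
\item The functions $\Theta_n[A]$ are $T(\cO_{k_n})$-invariant for all $n$ if and only if all composition factors of $A$ are tuples of sheaves pulled back from $G/B$.
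\end{enumerate}
\end{theorem}

Let $\cA_T\subset\cA$ be the full subcategory of tuples of sheaves pulled back from $G/B$. No equivariance on $G/B$ is imposed. Functions on the semi-infinite flag variety $G(k)/U(k)T(\cO)$ are $T(\cO)$-invariant functions on $X(k)$. So by (3), a categorification of the maps $\Theta_n$ on this variety can contain no simple object outside $\cA_T$. Our main theorem carries out the proposal of \cite{MF1} for all of $\cA_T$.

Two models for semi-infinite sheaves appear in \cite{ABBGM}. One uses Drinfeld's compactification, and the other uses graded Hecke eigensheaves on the affine Grassmannian. They are shown there to agree on Iwahori-monodromic objects of finite length, and the Fourier functors $\sF_w$ used in \cite{MF1} are transported from the second model. We work with the second model $\cC$, asking only for equivariance under the first congruence subgroup. In Section \ref{sec:hecke} we define Serre subcategories $\cT\subset\cC_{\le}\subset\cC$, following the pattern of \cite{MF1}.

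\begin{theorem}\label{thm:B}
Let $\tilde\cC\subset\cC$ be the full subcategory of objects $M\in\cC_\le$ with $\Hom(N,M)=\Ext^1(N,M)=0$ for all $N\in\cT$. There are equivalences
\[
\tilde\cC\ \cong\ \cC_\le/\cT\ \cong\ \cA_T .
\]
They take each $\sF_w$ to the functor $\mathcal F_w$ that translates indices, and they commute with Frobenius and with translations by elements of $G$. For every closed connected subgroup $H\subset G$, the $H$-equivariant objects of $\tilde\cC$ correspond to the tuples of $H$-equivariant sheaves.
\end{theorem}

Compatibility with convolution is given in Lemma \ref{lem:conv}. The case $H=B$ corresponds to the equivalence of \cite{MF1}, except that we embed the quotient by its right adjoint rather than its left adjoint. The proof uses a description of $\cA_T$ in which no Fourier transform appears. Call a tuple $(K_w)_{w\in W}$ of subobjects of $K\in\Perv(G/B)$ \emph{admissible} if, for all $w$ and all simple reflections $s$, the sheaf $K_{sw}/(K_{sw}\cap K_w)$ is pulled back from the partial flag variety $G/P_s$.

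\begin{theorem}\label{thm:C}
There is an exact functor $c:\Perv(G/B)\to\cA_T$ such that every component of $c(K)$ is $K$. The subobjects of $c(K)$ are exactly the admissible tuples, and every object of $\cA_T$ is a subquotient of some $c(K)$.
\end{theorem}

Two things are not done here. We do not compare the two models of \cite{ABBGM} beyond the case treated there. Also, for objects outside $\cA_T$ we prove only Theorem \ref{thm:A}. Categorifying it for those objects would call for Fourier functors on sheaves over the semi-infinite basic affine space itself, which we do not construct.

\section{Preliminaries}

We use the same letters for the split forms of $G$, $B$, $T$, $U$ and $X$ over all base rings. Let $S\subset W$ be the simple reflections, $\alpha_s$ the simple roots, and $w_0$ the longest element. Put $d=\ell(w_0)$ and $\cB=G/B$. Let $P_s\supset B$ be the minimal parabolic attached to $s$, and $Q_s=[P_s,P_s]$.

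Sheaves have coefficients in $\Ql\cong\mathbb C$. They live over $\overline\kappa$, except that mixed sheaves live over $\kappa$. We write $D(Y)$ for the bounded constructible derived category, and $H^i$ always means \emph{perverse} cohomology.

\subsection{Kazhdan-Laumon categories}
The map $X\to G/Q_s$ is the complement of the zero section in a symplectic vector bundle of rank two. Extending by zero, applying the Fourier-Deligne transform and restricting gives a functor $F_s$ on $D(X)$. Composing along reduced words gives functors $F_w$, which come with associative morphisms $\nu_{y,w}:F_yF_w\to F_{yw}$.

An object of $\cA$ is a tuple $(A_w)$ of perverse sheaves with maps $\theta_{y,w}:H^0F_yA_w\to A_{yw}$ compatible with the $\nu_{y,w}$. We put $j_w^*A=A_w$ and $(\mathcal F_zA)_w=A_{wz}$. We need two facts from \cite[Sections 1.2, 2 and 9, Theorem 5.6.1, Proposition 7.1.2]{P}.

\begin{enumerate}
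\item[(P1)] The functor $j_w^*$ has a right adjoint $j_{w*}$, and $j_{yw}^*j_{w*}$ is right adjoint to $H^0F_{y^{-1}}$. The $yw$-component of the unit $A\to j_{w*}A_w$ is adjoint to $\theta_{y^{-1},yw}$. The same holds for $\cA_T$, viewed as glued from $\Perv(\cB)$.
\item[(P2)] A class in $K_0(\cA_{\mathrm m})$ is determined by its components. For each mixed $K$ there is a class $[j_{z!}K]$ with components $[F_{wz^{-1}}K]$. For each $A$, the class $[A_{sw}]-[F_sA_w]$ is pulled back from $G/Q_s$.
\end{enumerate}

\subsection{Convolution}
Let $C\in D(\cB)$, and let $\cG$ be a $B$-equivariant complex on a $G$-variety $Y$. We write $C*\cG$ for the pushforward of $C\,\tilde\boxtimes\,\cG$ along $G\times^BY\to Y$. This operation commutes with pushforward and pullback along $G$-maps.

Let $\Delta_x,\nabla_x,\IC_x$ be the standard, costandard and simple objects of $\Perv_B(\cB)$, and put $\delta=\IC_e$. Let $\pi_s:\cB\to G/P_s$ be the projection, and let $\cN_s\subset\Perv(\cB)$ be the Serre subcategory of shifted pullbacks along $\pi_s$. The following facts are standard; see for instance \cite{BBM}.

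\begin{enumerate}
\item[(C1)] We have $\nabla_x*\nabla_y\cong\nabla_{xy}$ when lengths add, and $\Delta_{x^{-1}}$ is inverse to $\nabla_x$. On $D(\cB)$, the functor $-*\nabla_x$ is right $t$-exact and $-*\Delta_x$ is left $t$-exact.
\item[(C2)] The sheaf $\delta$ is the socle of $\Delta_x$ and the head of $\nabla_x$, and it occurs once in each. For $y\le x$, the space $\Hom(\nabla_x,\nabla_y)$ is a line spanned by a surjection.
\item[(C3)] We have $K*\IC_s\cong\pi_s^*\pi_{s*}K[1]$. If $K\in\cN_s$, then $K*\Delta_s\cong K[-1]$. Finally, $\IC_x\in\cN_s$ if and only if $xs<x$.
\end{enumerate}

Put $\Psi_yK=H^0(K*\Delta_{y^{-1}})$, and let $e_y:K\to\Psi_yK$ be induced by an embedding $\delta\to\Delta_{y^{-1}}$. By (C3), $\ker e_s$ is the largest subobject of $K$ lying in $\cN_s$. If $sy>y$, then (C1) and (C2) give $\Psi_{sy}=\Psi_s\Psi_y$, and $e_{sy}=e_s\circ e_y$ up to a nonzero scalar.

\section{The Schwartz space and the full Kazhdan-Laumon category}

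In this section we describe $\cS_0$ in terms of functions over the residue field, and deduce Theorem \ref{thm:A}.

\subsection{Setup}
Let $\varpi$ be a uniformizer of $k$. As in \cite{MF1}, choose an additive character $\psi$ of $k$ that is trivial on $\varpi\cO$ and induces on $\kappa$ the character defining the $F_s$.

The fibers of $X(k)\to G(k)/Q_s(k)$ are punctured symplectic planes. The operator $\Phi_s$ is the fiberwise Fourier transform for the self-dual measure, which gives $\cO^2$ volume $q$. These operators generate a unitary action of $W$ on $L^2(X(k))$ that commutes with $G(k)$. It satisfies $\Phi_w\circ t=w(t)\circ\Phi_w$ for the normalized right action of $t\in T(k)$ \cite{BK}.

Let $\cV=L^2(X(\kappa))$, with measures chosen so that $E$ is an isometry. Let $\cV_s\subset\cV$ consist of the functions pulled back from $(G/Q_s)(\kappa)$. On trace functions, $F_s$ acts by
\[
(\phi_sf)(x)=q^{-1}\sum_{x'}\psi(\langle x,x'\rangle)f(x'),
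\]
where $x'$ runs over the punctured plane through $x$. The operator $\phi_s$ is self-adjoint. It equals $-q^{-1}$ on $\cV_s$ and is an involution on $\cV_s^\perp$.

\begin{theorem}\label{thm:res}
The map $\Res:f\mapsto(E^*\Phi_wf)_{w\in W}$ is an isomorphism from $\cS_0$ onto
\begin{equation}\label{eq:KW}
\{(f_w)\in\cV^W \mid f_{sw}-\phi_sf_w\in\cV_s\text{ for all }s\in S,\ w\in W\}.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:res}}
We need two intermediate results. The first replaces the induction on alcoves in \cite[Section 5.4]{MF1}.

\begin{proposition}\label{prop:dilation}
For each reduced word $w=s_1\cdots s_n$ we have $E^*\Phi_wE=\phi_{s_1}\cdots\phi_{s_n}$. We denote this operator by $\phi_w$.
\end{proposition}

\begin{proof}
The space $X(k)$ is the disjoint union of the sets $X_\gamma=G(\cO)\gamma(\varpi)U(k)/U(k)$, with $\gamma$ in the coroot lattice, and $X_0=X(\cO)$. All functions below are invariant under the kernel of $G(\cO)\to G(\kappa)$. On such functions, $EE^*$ is restriction to $X_0$.

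A fiber of $X(k)\to G(k)/Q_s(k)$ meeting $X_0$ is a $G(\cO)$-translate of the standard punctured plane. It meets $X_{m\alpha_s^\vee}$ in $\varpi^m(\cO^2\setminus\varpi\cO^2)$. The Fourier transform of a function on $\cO^2/\varpi\cO^2$ is its finite Fourier transform, again viewed on $\cO^2/\varpi\cO^2$. Hence $E^*\Phi_sE=\phi_s$, and $\Phi_sEf$ is supported on the $X_{m\alpha_s^\vee}$ with $m\ge0$. Translating by $T(k)$ gives
\begin{equation}\label{eq:supp}
\operatorname{supp}h\subset X_\gamma\quad\Longrightarrow\quad
\operatorname{supp}\Phi_sh\subset\bigcup_{m\ge0}X_{s\gamma+m\alpha_s^\vee}.
\end{equation}

Let $\Gamma_w$ be the monoid generated by the positive coroots $\beta$ with $w^{-1}\beta<0$. If $sw>w$, then $\Gamma_{sw}=s\Gamma_w+\mathbb Z_{\ge0}\alpha_s^\vee$. By \eqref{eq:supp} and induction, $\Phi_wEf$ is therefore supported on the $X_\gamma$ with $\gamma\in\Gamma_w$.

Suppose that $sw>w$, $\gamma\in\Gamma_w$ and $s\gamma+m\alpha_s^\vee=0$ with $m\ge0$. Then $\gamma=m\alpha_s^\vee$. Since $w^{-1}\gamma\le0$ and $w^{-1}\alpha_s^\vee>0$, we get $\gamma=0$. So only the restriction of $\Phi_wEf$ to $X_0$ contributes to $E^*\Phi_s\Phi_wEf$. That is, $E^*\Phi_{sw}E=\phi_s\,E^*\Phi_wE$.
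\end{proof}

For symmetric groups, the next lemma is due to J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS}, building on \cite{BS}. We give a short form of their argument for any finite Coxeter group.

\begin{lemma}\label{lem:JPS}
Let $\sigma_s$, $s\in S$, be self-adjoint contractions of a finite-dimensional Hilbert space satisfying the braid relations. Then $\Sigma=\sum_{w}\sigma_w$ has image $\bigcap_s\im(1+\sigma_s)$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is self-adjoint, we must show that $\ker\Sigma$ equals $N=\sum_s\ker(1+\sigma_s)$. We induct on $|S|$, the case $S=\varnothing$ being trivial.

For $J\subset S$, let $\Sigma_J$ be the sum of the $\sigma_w$ over $W_J$. Let $D_J$ be the sum over the minimal representatives of $W/W_J$. Then
\[
\Sigma=D_J\Sigma_J=\Sigma_JD_J^*,\qquad \sum_{J\subset S}(-1)^{|J|}D_J^*=\sigma_{w_0}.
\]
Taking $J=\{s\}$ gives $N\subset\ker\Sigma$.

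Let $x\in\ker\Sigma$ be orthogonal to $N$. By induction $D_J^*x\in N$ for $J\ne S$, so $\sigma_{w_0}x\in\pm x+N$. Thus $\|\sigma_{w_0}x\|\ge\|x\|$, which forces $\|\sigma_wx\|=\|x\|$ for all $w$. If a self-adjoint contraction preserves the norm of a vector, then its square fixes that vector. Hence $\sigma_s\sigma_wx=\sigma_{sw}x$ for all $s$ and $w$, and so $\sigma_wx-\sigma_{sw}x\in\ker(1+\sigma_s)$. It follows that $0=\Sigma x\in|W|x+N$, so $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
If $\Res f=0$, then $f$ is orthogonal to each $\Phi_{w^{-1}}E\cV$. These spaces span $\cS_0$, so $f=0$.

Define operators on $\cV^W$ by $(\sigma_yx)_w=\phi_yx_{y^{-1}w}$. By Proposition \ref{prop:dilation}, they satisfy the hypotheses of Lemma \ref{lem:JPS}, and
\[
\Res\Big(\sum_z\Phi_{z^{-1}}Ex_z\Big)=\Sigma x .
\]
So the image of $\Res$ is $\bigcap_s\im(1+\sigma_s)$.

Now $1-\sigma_s^2$ has image in $\cV_s^W$, and $1+\sigma_s$ is invertible on $\cV_s^W$. Writing $2x=(1+\sigma_s)x+(1-\sigma_s)x$, we see that $x\in\im(1+\sigma_s)$ if and only if $(1-\sigma_s)x\in\cV_s^W$. These conditions define \eqref{eq:KW}.
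\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By (P2), the tuple $(\tr A_w)$ lies in \eqref{eq:KW}. So $\Theta[A]=\Res^{-1}((\tr A_w)_w)$ is the unique map with the required property. Its equivariance and its kernel are immediate from this formula. Proposition \ref{prop:dilation} gives $\Theta[j_{z!}K]=\Phi_{z^{-1}}E\tr K$, and taking $K$ to be a skyscraper sheaf proves surjectivity. This proves (1).

A class of mixed sheaves is determined by its trace functions over all finite extensions \cite[Th\'eor\`eme 1.1.2]{La}. Together with (P2), this proves (2).

For (3), a function in $\cS_0$ is $T(\cO)$-invariant exactly when all components of its image under $\Res$ are $T(\kappa)$-invariant. Let $a,p:X\times T\to X$ be the action and the projection. By \cite{La} again, invariance for all $n$ means that $[a^*A_w]=[p^*A_w]$ for all $w$. Up to shift, $a^*$ and $p^*$ preserve simple perverse sheaves. So this equality gives, for each composition factor $K$ of $A_w$, an isomorphism $a^*K\cong p^*K'$ for some $K'$. Restricting to $X\times\{1\}$ gives $K'\cong K$, so $K$ is $T$-equivariant. The converse is clear. \qed

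\section{The Kazhdan-Laumon category of the flag variety}

In this section we prove Theorem \ref{thm:C}, in the form of a recognition theorem that we will also apply to semi-infinite sheaves. Unlike \cite[Theorem 1.2.1]{P}, it does not require a comparison of the morphisms $\nu_{y,w}$.

\subsection{A recognition theorem}
Define a category $\mathcal E$ as follows. An object is a sheaf $K\in\Perv(\cB)$ with two admissible tuples $K'_w\subset K_w$. A morphism to $(L,L'_w\subset L_w)$ is a tuple of maps $K_w/K'_w\to L_w/L'_w$ such that the preimages of their graphs form an admissible tuple in $K\oplus L$. The proof below shows that these tuples are closed under composition.

\begin{theorem}\label{thm:rec}
Let $\mathcal K$ be a $\Ql$-linear abelian category, with exact functors $j_w^*:\mathcal K\to\Perv(\cB)$ and $c:\Perv(\cB)\to\mathcal K$ and identifications $j_w^*c=\mathrm{id}$. Assume that:
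\begin{enumerate}
\item[(i)] no nonzero object is killed by every $j_w^*$;
\item[(ii)] each $j_w^*$ has a right adjoint $j_{w*}$, and there are isomorphisms $j_{yw}^*j_{w*}\cong\Psi_y$ under which $j_{yw}^*$ takes the unit $c(K)\to j_{w*}K$ to $e_y$.
\end{enumerate}
Then the subobjects of $c(K)$ are the admissible tuples, every object is a subquotient of some $c(K)$, and forming subquotients is an equivalence $\mathcal E\to\mathcal K$.
\end{theorem}

We need the following lemma. It is analogous to the description of Enright's functors on Category $\cO$ in \cite{KM}.

\begin{lemma}\label{lem:efface}
Each $K\in\Perv(\cB)$ has an embedding $K\to K'$ such that, for all $y$, the image of $\Psi_yK\to\Psi_yK'$ lies in $e_y(K')$.
\end{lemma}

\begin{proof}
Call $\mathcal L\in\Perv_B(\cB)$ effaceable if each $K$ has an embedding that induces zero on $H^0(-*\mathcal L)$. Composing such embeddings shows that effaceable objects are closed under extensions. The cokernel of $e_y$ is a subfunctor of $H^0(-*(\Delta_{y^{-1}}/\delta))$. By (C2), it is enough to show that $\IC_x$ is effaceable for $x\ne e$.

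We use Beilinson's equivalence $D^b\Perv(Y)\cong D(Y)$ \cite{Be}. It shows that any $Z\in D^{\ge0}$ has a map to a perverse sheaf that is injective on $H^0$: represent $Z$ by a complex in degrees $\ge0$, and project to the term of degree $0$. Applying this to a cone, we see that any map from an object of $D^{\ge1}$ to a perverse sheaf $K$ is killed by some embedding $K\to K'$.

Choose $s$ with $sx<x$, so that $\IC_x$ is $P_s$-equivariant. The functor $\pi_\dagger=\pi_{s*}[-1]$ is left $t$-exact and right adjoint to $\pi_s^*[1]$. Denoting convolution over $P_s$ by $*^s$, we have
\[
H^0(K*\IC_x)=H^1(\pi_\dagger K*^s\IC_x).
\]
Choose $f:\pi_\dagger K\to L$, injective on $H^0$, with $L$ perverse. After enlarging $L$, we may assume it is a sum of $*$-extensions of perverse sheaves from affine open sets $Y_i\subset G/P_s$. Then $L*^s\IC_x$ is a sum of direct images of perverse sheaves along the affine maps $Y_i\times\cB\to\cB$. By Artin's theorem, $H^1(L*^s\IC_x)=0$.

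The fiber $Z$ of $f$ lies in $D^{\ge1}$. Choose an embedding $K\to K'$ that kills the map $\pi_s^*Z[1]\to K$. Then $\pi_\dagger K\to\pi_\dagger K'$ factors through $L$, so it induces zero on $H^1(-*^s\IC_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
By (i), the functor $(j_w^*)_w$ is exact and faithful. So subobjects and morphisms are determined by their components.

Let $N\subset c(K)$ have components $K_w$. By adjunction, the map $N\to j_{w*}(K/K_w)$ is zero. Its $sw$-component shows that $K_{sw}$ maps into the kernel of $e_s$ on $K/K_w$. Hence $(K_w)$ is admissible.

Conversely, let $(K_w)$ be admissible. We claim that $K_{yw}$ maps to zero in $\Psi_y(K/K_w)$. This is clear for $y=e$. If it holds for $y$ and $sy>y$, then the image of $K_{syw}$ in $\Psi_y(K/K_w)$ is a quotient of $K_{syw}/(K_{syw}\cap K_{yw})$. This image lies in $\cN_s$, so it is killed by $e_s$, which proves the claim. It follows that the kernel of $c(K)\to\bigoplus_wj_{w*}(K/K_w)$ has components exactly $K_w$.

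Every $M\in\mathcal K$ embeds in $\bigoplus_wj_{w*}j_w^*M$. With $K'$ as in Lemma \ref{lem:efface}, the subobject $j_{w*}K\subset j_{w*}K'$ lies in the image of $c(K')$. So every object is a subquotient of an object in the image of $c$.

Finally, morphisms $M\to M'$ correspond to the subobjects of $M\oplus M'$ whose components are graphs. These are exactly the morphisms of $\mathcal E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:constant}
We verify the hypotheses of Theorem \ref{thm:rec} for $\cA_T$. By \cite[Sections 4.2 and 7.3]{MF1}, the restriction of $F_y$ to $D(\cB)$ is $-*\nabla_{y^{-1}}$. The $\nu_{y,w}$ come from morphisms of kernels, composed of isomorphisms and of nonzero maps $\nabla_s*\nabla_s\to\delta$.

Choose surjections $\epsilon_y:\nabla_{y^{-1}}\to\delta$, with $\epsilon_e=\mathrm{id}$. By (C1) and (C2), the space
\[
\Hom(\nabla_{w^{-1}}*\nabla_{y^{-1}},\delta)=\Hom(\nabla_{w^{-1}},\Delta_y)
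\]
is a line. The $\IC_x$ with $x\ne e$ generate a thick subcategory that is an ideal for convolution and does not contain $\delta$. The $\epsilon_y$ are invertible modulo this ideal. So are the $\nu_{y,w}$, since $\nu_{s,s}$ is a nonzero multiple of $\epsilon_s*\epsilon_s$. Therefore
\[
\epsilon_{yw}\circ\nu_{y,w}=a(y,w)\,\epsilon_w*\epsilon_y
\]
for nonzero scalars $a(y,w)$. Associativity gives
\[
a(y',yw)\,a(y,w)=a(y'y,w)\,a(y',y).
\]
This identity says that the maps $\theta_{y,w}=a(y,w)\epsilon_y$ make the constant tuple $(K)_w$ into an object $c(K)$ of $\cA_T$. It also says that the scalars $(a(w,z))_w$ define an isomorphism $c\cong\mathcal F_zc$.

Condition (i) is clear. Condition (ii) follows from (P1), because the adjoint of a nonzero map $\nabla_y\to\delta$ is a nonzero map $\delta\to\Delta_{y^{-1}}$. \qed

\section{Perverse sheaves on the semi-infinite flag variety}

\subsection{The affine Grassmannian}
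Let $\Gr$ be the affine Grassmannian of the adjoint group $G_{\mathrm{ad}}$, and let $\check G\supset\check T$ be its simply connected dual group. Let $\Lambda$ be the coweight lattice, $\Lambda^+$ the dominant coweights, and $\rho$ the half-sum of the positive coroots.

For $\lambda\in\Lambda^+$, let $\Gr^\lambda$ be the $G_{\mathrm{ad}}[[t]]$-orbit of $t^{-\lambda}$. We normalize the Satake equivalence \cite{MV} so that the simple module $V_\lambda$ corresponds to $\IC(\Gr^\lambda)$. Let $G_1$ be the first congruence subgroup, and let $\sP$ be the category of $G_1$-equivariant perverse sheaves on $\Gr$. Right convolution with a representation $V$ is $t$-exact \cite{G1}. We denote it by $-*V$; it is adjoint on both sides to $-*V^*$.

The $G_1$-orbits in $\Gr^\lambda$ are the fibers of a map to $G/P_\lambda$, where $P_\lambda\supset B$ corresponds to the $s$ with $\langle\alpha_s,\lambda\rangle=0$. Shifted pullback identifies $D(G/P_\lambda)$ with the $G_1$-equivariant derived category of $\Gr^\lambda$. We use this identification for the functors $i_{\lambda!}$, $i_{\lambda*}$, $i_\lambda^*$ attached to the inclusion of $\Gr^\lambda$. We also regard $\Perv(G/P_\lambda)$ as a subcategory of $\Perv(\cB)$, and write $N_\lambda(K)=H^0i_{\lambda*}K$.

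Let $\sP_{\le\lambda}$ consist of the sheaves supported on $\overline{\Gr^\lambda}$, and let $r_\lambda:\sP_{\le\lambda}\to\Perv(\cB)$ be restriction to the open orbit. The convolution map is an isomorphism over $\Gr^{\lambda+\nu}$, and the highest weight line $V_\nu(\nu)$ is the stalk of $V_\nu$ on $\Gr^\nu$. This gives isomorphisms, compatible with tensor products,
\begin{equation}\label{eq:top}
r_{\lambda+\nu}(\cG*V_\nu)\cong r_\lambda\cG\otimes V_\nu(\nu),\qquad\cG\in\sP_{\le\lambda}.
\end{equation}

For a simple $K\in\Perv(\cB)$, define $\lambda_K$ by $\langle\alpha_s,\lambda_K\rangle=0$ if $K\in\cN_s$, and $\langle\alpha_s,\lambda_K\rangle=1$ otherwise. The simple objects of $\sP$ are the $L(K,\lambda)=i_{\lambda!*}K$ with $\lambda\in\lambda_K+\Lambda^+$. Put $L_K=L(K,\lambda_K)$. When $K=\IC_x$ we write $\lambda_x$ and $L_x$.

\begin{proposition}\label{prop:steinberg}
For $K$ simple and $\mu\in\Lambda^+$, we have $L_K*V_\mu\cong L(K,\lambda_K+\mu)$.
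\end{proposition}

This is the geometric Steinberg formula of \cite[Section 2.1]{ABBGM}; see also \cite{AR}. The proof in \cite{ABBGM} uses the decomposition theorem. Since our sheaves are arbitrary, we quote only the case $K=\IC_x$ and deduce the rest from it.

\begin{proof}
Write $\lambda=\lambda_K$ and $V=V_\mu$. By \eqref{eq:top} and Verdier duality, it suffices to show that a simple subobject $L(K',\eta)$ of $N_\lambda(K)*V$ has $\eta\ge\lambda+\mu$.

Put $C=K'*\nabla_{w_0}$. Since $C*\Delta_x=K'*\nabla_{w_0x}$ lies in $D^{\le0}$, the functor $C*-$ is right $t$-exact on $B$-equivariant complexes on $\cB$. By pullback, the same holds on $G/P_\lambda$.

Let $\pi:\cB\to G/P_\eta$ be the projection, of relative dimension $n$. Then $\mathcal D=i_{\eta!}\pi_!\Delta_{w_0}[n]$ is the standard perverse sheaf on the open Iwahori orbit of $\Gr^\eta$. The complex $C*\mathcal D=i_{\eta!}\pi_!K'[n]$ lies in $D^{\le0}$, and its $H^0$ surjects onto $L(K',\eta)$. By adjunction we obtain a nonzero map
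\[
H^0(C*Y)\to K,\qquad Y=H^0i_\lambda^*(\mathcal D*V^*).
\]
If every composition factor of $Y$ were pulled back from some $G/P$ with $P\supsetneq P_\lambda$, the same would hold for $H^0(C*Y)$, and hence for $K$. So $Y$ has a factor $\IC_x$ with $\lambda_x=\lambda$.

Choose a quotient $Y'$ of $Y$ with socle $\IC_x$. By adjunction there is a nonzero map $\mathcal D\to N_\lambda(Y')*V$. The socle of $N_\lambda(Y')$ is $L_x$, so the quoted case gives
\[
\Hom(L_y*V',N_\lambda(Y')*V)=\Hom(L_y*(V'\otimes V^*),L_x)
\]
for all $y$ and $V'$. Hence the socle of $N_\lambda(Y')*V$ is $L(\IC_x,\lambda+\mu)$. It lies in the image of $\mathcal D$, so $\eta\ge\lambda+\mu$.
\end{proof}

\subsection{Graded Hecke eigensheaves}\label{sec:hecke}
Let $\cR=\Ql[\check G]$, with its grading $\cR_\mu=\bigoplus_\eta V_\eta\otimes V_\eta(\mu)^*$. A graded Hecke eigensheaf is a $\Lambda$-graded right $\cR$-module in $\operatorname{Ind}\sP$ \cite[Section 1]{ABBGM}. Let $\cC$ be the category of those of finite length.

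Write $\overline\cG=\cG*\cR$ for the free module, and put $M\langle\gamma\rangle_\mu=M_{\mu+\gamma}$. The free and forgetful functors are exact, and
\begin{equation}\label{eq:free}
\overline{\cG*V}\cong\bigoplus_\gamma V(\gamma)\otimes\overline\cG\langle\gamma\rangle,
\qquad
\Ext^n(\overline\cG\langle\gamma\rangle,M)=\Ext^n(\cG,M_{-\gamma}).
\end{equation}
The functor $M\mapsto M_0$ identifies graded $\cR$-modules with modules over $\cR_0=\Ql[\check G/\check T]$. The action of $W$ on $\check G/\check T$ thus gives an action by functors $\sF_w$, with $\sF_w(\overline\cG\langle\gamma\rangle)\cong\overline\cG\langle w\gamma\rangle$. This isomorphism is canonical when $\gamma=0$.

By Proposition \ref{prop:steinberg}, the submodules of $\overline{L_K}$ correspond to graded $\check G$-stable ideals of $\cR$. So the objects
\[
\sL(K,\lambda)=\overline{L_K}\langle\lambda-\lambda_K\rangle,\qquad\lambda\in\Lambda,
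\]
are simple. By \eqref{eq:free}, each $\overline\cG$ with $\cG\in\sP$ has a finite filtration by such objects. Hence they exhaust the simple modules, and every module is a union of submodules in $\cC$. The trivial representation occurs once in $\cR$, in degree zero, so
\begin{equation}\label{eq:mult}
[M:\overline{L_K}\langle\gamma\rangle]=[M_{-\gamma}:L_K].
\end{equation}

Let $\cC_{\le\lambda}$ and $\cC_{<\lambda}$ be the Serre subcategories generated by the $\sL(K,\eta)$ with $\eta\le\lambda$ and $\eta<\lambda$ respectively. Free modules on $\sP_{\le\lambda}$ lie in $\cC_{\le\lambda}$. We define
\[
\cC_\le=\bigcap_w\sF_w\cC_{\le\rho},\qquad \cT=\bigcap_w\sF_w\cC_{<\rho},\qquad \cQ=\cC_\le/\cT .
\]
Our stratum $\rho$ plays the role of the stratum $0$ in \cite[Section 7]{MF1}.

Call a module $H$-equivariant if its graded pieces are. For $C\in D(\cB)$, the functors $H^i(C*-)$ commute with $-*V$. They therefore take $B$-equivariant modules to modules, and short exact sequences to long exact ones. They commute with $\sF_w$, with $\langle\gamma\rangle$ and with the formation of free modules. Since $H^i(C*L_x)\in\sP_{\le\lambda_x}$, they take $B$-equivariant objects of $\cC_{\le\lambda}$, $\cC_{<\lambda}$ or $\cC_\le$ into the same category.

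\subsection{Costandard objects}
We adapt the construction of baby co-Verma modules in \cite[Section 3]{ABBGM} to an arbitrary $K\in\Perv(\cB)$; compare also \cite{G2}.

Let $\cR^+=\bigoplus_{\nu\in\Lambda^+}V_\nu\otimes V_\nu(\nu)^*$, a subalgebra of $\cR$. By \eqref{eq:top} and adjunction, $\bigoplus_{\nu\in\Lambda^+}N_{\rho+\nu}(K)$ is a graded $\cR^+$-module. Define
\[
\sI(K)=\Big(\bigoplus_{\nu\in\Lambda^+}N_{\rho+\nu}(K)\Big)\otimes_{\cR^+}\cR .
\]
The summand $\nu=0$ gives a natural map $u_K:\overline{N_\rho(K)}\to\sI(K)$.

View $\check G/\check T$ as the open orbit in the square of the flag variety of $\check G$. Bounding the order of poles along its complement writes $\cR$ as a directed union of free $\cR^+$-modules $\cR^+\otimes V_\nu^*$, generated in degree $-\nu$. Hence
\begin{equation}\label{eq:colim}
\sI(K)_\mu=\varinjlim_\nu N_{\rho+\nu+\mu}(K)*V_\nu^* ,
\end{equation}
and $\sI$ is left exact. For $\cG\in\sP$ and $n=0,1$, we get
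\begin{equation}\label{eq:ext}
\Ext^n(\overline\cG\langle\gamma\rangle,\sI(K))=\varinjlim_\nu\Ext^n_{\sP}(\cG*V_\nu,N_{\rho+\nu-\gamma}(K)).
\end{equation}
The transition maps are induced by the $\cR^+$-action and by embeddings $V_{\nu+\nu'}\to V_\nu\otimes V_{\nu'}$.

\begin{lemma}\label{lem:I}
Let $K\in\Perv(\cB)$.
\begin{enumerate}
\item If $N\in\cC_{<\rho}$, then $\Hom(N,\sI(K))=\Ext^1(N,\sI(K))=0$.
\item If $\cG\in\sP_{\le\rho}$, then $u_K$ induces a bijection $\Hom(r_\rho\cG,K)\to\Hom(\overline\cG,\sI(K))$.
\item If $\sL\in\cC_{\le\rho}$ is simple, each class in $\Ext^1(\sL,\sI(K))$ is killed by some embedding $K\to K'$.
\item The kernel of $u_K$ lies in $\cC_{<\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline\cG\langle\gamma\rangle$ be a simple object of $\cC_{\le\rho}$, with $\cG=L_{K_1}$, and put $\eta=\rho+\nu-\gamma$. Then $\cG*V_\nu\in\sP_{\le\eta}$. If the simple object lies in $\cC_{<\rho}$, then $\cG*V_\nu$ vanishes on $\Gr^\eta$, so every term of \eqref{eq:ext} is zero. This proves (1).

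In general, a class in $\Ext^1$ is represented by an extension $\cG'$ of $\cG*V_\nu$ by $N_\eta(K)$. Put $K'=r_\eta\cG'$, which contains $K$. The map $N_\eta(K)\to N_\eta(K')$ extends to $\cG'$ by adjunction. This proves (3).

For (2), each term of \eqref{eq:ext} is $\Hom(r_\rho\cG,K)$ by \eqref{eq:top}. The transition maps are bijective because $V_{\nu+\nu'}\to V_\nu\otimes V_{\nu'}$ is bijective on highest weight lines.

For (4), left exactness reduces us to the case where $K$ is simple. Then $\overline{N_\rho(K)}$ has exactly one composition factor outside $\cC_{<\rho}$. The image of $u_K$ is nonzero by (2), so it contains that factor by (1).
\end{proof}

Put $\cM=\sI(\nabla_{w_0})$ and $u=u_{\nabla_{w_0}}$. For $\lambda$ regular dominant, $i_{\lambda*}\nabla_{w_0}$ is the costandard sheaf of an Iwahori orbit, so it is perverse. Its convolution with $K*\Delta_{w_0}$ is $i_{\lambda*}K$. This identification respects the $\cR^+$-actions, since these are determined on the open orbits. By \eqref{eq:colim} we obtain, naturally in $K$,
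\begin{equation}\label{eq:reduce}
\sI(K)=H^0\big((K*\Delta_{w_0})*\cM\big),\qquad u_K=H^0\big((K*\Delta_{w_0})*u\big).
\end{equation}
So it is enough to understand the single object $\cM$.

\begin{proposition}\label{prop:bound}
The module $\cM$ lies in $\cC_\le$; in particular, it has finite length. For all $w,x\in W$,
\[
[\sF_w\cM:\sL(\IC_x,\rho)]\le[\nabla_{w_0w^{-1}}:\IC_x].
\]
\end{proposition}

\begin{proof}
For an Iwahori-equivariant $\cG\in\sP$, put
\[
\ch\cG=\sum_{\mu\in\Lambda}(-1)^{|\mu|}\chi(\cG_{t^{-\mu}})e^\mu,
\qquad |\mu|=\sum_{\alpha>0}\langle\alpha,\mu\rangle .
\]
This identifies the Grothendieck group of such sheaves with $R=\mathbb Z[\Lambda]$. On the Satake category it is the usual character \cite{Lu}. Localizing Euler characteristics to $T$-fixed points gives $\ch(\cG*V)=\ch\cG\cdot\ch V$. So by Proposition \ref{prop:steinberg}, the elements $\chi_x=\ch L_x$ form a basis of $R$ over $R^W$.

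Let $\cG\in\sP_{\le\lambda}$ and $y\in W$. All exponents of $y^{-1}(\ch\cG)$ are $\le\lambda$, and the coefficient of $e^\lambda$ is $(-1)^d\chi((r_\lambda\cG)_{yB})$. Also $\ch N_\lambda(\nabla_{w_0})=e^{w_0\lambda}$ for $\lambda$ regular dominant.

Let $\mathsf d=\sum_y(-1)^{\ell(y)}e^{y\rho}$, and let $\mathrm{Wl}(a)=\sum_y y(e^\rho a/\mathsf d)$ be the operator in Weyl's character formula. The pairing $(a,b)\mapsto\mathrm{Wl}(ab)$ on $R$ is perfect over $R^W$ \cite[Proposition 1.6]{KLu}. So there are elements $m_x=\sum_\gamma m_{x,\gamma}e^\gamma$ of $R$ with
\begin{equation}\label{eq:m}
w_0(e^\rho a)=\sum_x\chi_x\,\mathrm{Wl}(m_xa)\qquad\text{for all }a\in R.
\end{equation}

Taking $a=e^\nu$, with $\nu$ sufficiently dominant, gives
\[
[N_{\rho+\nu}(\nabla_{w_0})]=\sum_{x,\gamma}m_{x,\gamma}[L_x*V_{\nu+\gamma}].
\]
So for fixed $\gamma$ and large $\nu$, the multiplicity of $L_x$ in $N_{\rho+\nu-\gamma}(\nabla_{w_0})*V_\nu^*$ is $m_{x,\gamma}$. By \eqref{eq:mult} and \eqref{eq:colim},
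\begin{equation}\label{eq:upper}
[\cM:\overline{L_x}\langle\gamma\rangle]\le m_{x,\gamma}.
\end{equation}
Since $\cM$ is $B$-equivariant, it has no other composition factors. Thus it has finite length.

By linear independence of the automorphisms $y$, equation \eqref{eq:m} says that $\sum_x\chi_x\,y(m_x)=\delta_{y,w_0}\,y(\mathsf d)$. Replace $y$ by $yw$ and apply $y^{-1}$:
\begin{equation}\label{eq:denominator}
\sum_xy^{-1}(\chi_x)\,w(m_x)=(-1)^{\ell(w)}\delta_{y,w_0w^{-1}}\,\mathsf d .
\end{equation}
Fix $w$, and put $b_\lambda=\sum_xm_{x,w^{-1}(\lambda-\lambda_x)}[\IC_x]$. If $b_{\lambda'}=0$ for all $\lambda'>\lambda$, then the coefficient of $e^\lambda$ on the left of \eqref{eq:denominator} is $(-1)^d\chi((b_\lambda)_{yB})$. As $y$ varies, these numbers determine $b_\lambda$.

All exponents of $\mathsf d$ are $\le\rho$. Taking $\lambda$ maximal with $b_\lambda\ne0$, we conclude that $b_\lambda=0$ unless $\lambda\le\rho$. Taking $\lambda=\rho$ then gives $b_\rho=[\nabla_{w_0w^{-1}}]$. Since $\sF_w(\overline{L_x}\langle\gamma\rangle)=\sL(\IC_x,\lambda_x+w\gamma)$, both assertions follow from \eqref{eq:upper}.
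\end{proof}

\subsection{Restriction to the open stratum}

\begin{proposition}\label{prop:open}
For every $K$, the module $\sI(K)$ lies in $\cC_\le$, and $u_K$ is invertible modulo $\cC_{<\rho}$. The functor $K\mapsto\overline{N_\rho(K)}$ is an equivalence $\Perv(\cB)\to\cC_{\le\rho}/\cC_{<\rho}$.
\end{proposition}

\begin{proof}
Modulo $\cC_{<\rho}$, the functor is exact and preserves lengths. The map $u$ is injective there by Lemma \ref{lem:I}(4). It is then invertible by Proposition \ref{prop:bound} with $w=e$. Convolving, as in \eqref{eq:reduce}, proves the first sentence for all $K$.

By Lemma \ref{lem:I}(1), morphisms into $\sI(K)$ are unchanged on passing to the quotient. Lemma \ref{lem:I}(2) now shows that the functor is fully faithful.

We claim that each $M\in\cC_{\le\rho}$ maps to some $\sI(K)$ with kernel in $\cC_{<\rho}$. Induct on the length, and choose $M'\subset M$ with simple quotient. By Lemma \ref{lem:I}(3), such a map on $M'$ extends to $M$ after enlarging $K$. If $M/M'\in\cC_{<\rho}$, we are done. Otherwise $M/M'=\sL(K_1,\rho)$, and we take the direct sum with $M\to\sL(K_1,\rho)\subset\sI(K_1)$. This proves the claim.

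Applying the claim twice, we see that each object of the quotient is the kernel of a map between objects in the image of our functor. Since the functor is full and exact, it is essentially surjective.
\end{proof}

Let $\sj_e^*:\cC_{\le\rho}\to\Perv(\cB)$ be the resulting exact functor. Its right adjoint is $\sI$, and $\sj_e^*\overline\cG=r_\rho\cG$. On $\cC_\le$, put
\[
\sj_w^*=\sj_e^*\sF_w,\qquad \sj_{w*}=\sF_{w^{-1}}\sI .
\]
By Lemma \ref{lem:I}(1), these functors remain adjoint on $\cQ$. Free modules on sheaves supported on the boundary of $\Gr^\rho$ lie in $\cT$. So $\mathsf c(K)=\overline{N_\rho(K)}$ defines an exact functor to $\cQ$, with $\sF_w\mathsf c=\mathsf c$ and $\sj_w^*\mathsf c=\mathrm{id}$.

For a simple object $\overline{L_K}\langle\gamma\rangle$ of $\cC_\le$, we have
\begin{equation}\label{eq:simple}
\sj_w^*(\overline{L_K}\langle\gamma\rangle)=
\begin{cases}K&\text{if }w\gamma=\rho-\lambda_K,\\0&\text{otherwise.}\end{cases}
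\end{equation}
The reflection $s$ fixes $\rho-\lambda_K$ unless $K\in\cN_s$. Hence, for any $M\in\cQ$,
\begin{equation}\label{eq:adjacent}
\sj_w^*M=0\quad\Longrightarrow\quad\sj_{sw}^*M\in\cN_s .
\end{equation}

\begin{lemma}\label{lem:conv}
For $H\subset G$ closed and connected, the functors $\sj_w^*$ and $\sj_{w*}$ preserve $H$-equivariance. For $M\in\cC_\le$ that is $B$-equivariant and $C\in D(\cB)$, there are natural isomorphisms
\[
\sj_w^*H^i(C*M)\cong H^i(C*\sj_w^*M).
\]
\end{lemma}

\begin{proof}
We may take $w=e$. The functor $\sI$ preserves equivariance by \eqref{eq:colim}. Write $(-)^H$ for the largest $H$-equivariant subobject. This operation commutes with $N_\lambda$ and with $-*V$, because these functors and their left adjoints preserve equivariance. It also commutes with filtered colimits, so $\sI(Y)^H=\sI(Y^H)$. If $M$ is $H$-equivariant and $Y=\sj_e^*M$, then the unit $M\to\sI(Y)$ factors through $\sI(Y^H)$. Hence $Y=Y^H$.

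For $H=B$, the maps
\[
M\longrightarrow\sI(Y)\xleftarrow{\ u_Y\ }\overline{N_\rho(Y)}
\]
are maps of $B$-equivariant modules and are invertible modulo $\cC_{<\rho}$. They remain invertible modulo $\cC_{<\rho}$ after applying $H^i(C*-)$. Finally,
\[
\sj_e^*H^i(C*\overline{N_\rho(Y)})=r_\rho H^i(C*N_\rho(Y))=H^i(C*Y).\qedhere
\]
\end{proof}

\subsection{An equivalence of categories}
It remains to verify condition (ii) of Theorem \ref{thm:rec}.

\begin{proposition}\label{prop:unit}
There are isomorphisms $\sj_y^*\sI\cong\Psi_y$ that take $\sj_y^*u_K$ to $e_y$.
\end{proposition}

\begin{proof}
We first treat $K=\nabla_{w_0}$. Let $Z\subset\mathsf c(\nabla_{w_0})$ be the kernel of $u$ in $\cQ$, with components $Z_y\subset\nabla_{w_0}$. We claim that $Z_y$ maps to zero in $\nabla_{w_0y^{-1}}$. This holds for $y=e$, since $Z_e=0$.

Suppose it holds for $y$, and let $sy>y$. Put $x=w_0y^{-1}$, so that $xs<x$. The image of $Z$ in $\mathsf c(\nabla_x)$ has zero $y$-component. By \eqref{eq:adjacent}, the image of $Z_{sy}$ in $\nabla_x$ lies in $\cN_s$. The socle $\IC_{xs}$ of $\nabla_{xs}$ is not in $\cN_s$, so $Z_{sy}$ maps to zero in $\nabla_{xs}$. This proves the claim.

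Thus $\nabla_{w_0}/Z_y$ surjects onto $\nabla_{w_0y^{-1}}$ and embeds in $\sj_y^*\cM$. By Proposition \ref{prop:bound}, the length of $\sj_y^*\cM$ is at most that of $\nabla_{w_0y^{-1}}$, so both maps are isomorphisms. Hence $\sj_y^*u$ is a surjection
\[
\nabla_{w_0}\to\nabla_{w_0y^{-1}}=\nabla_{w_0}*\Delta_{y^{-1}}.
\]
By (C1), it is obtained by applying $\nabla_{w_0}*-$ to a nonzero map $\delta\to\Delta_{y^{-1}}$.

Now convolve on the left with $K*\Delta_{w_0}$. By \eqref{eq:reduce} and Lemma \ref{lem:conv}, this identifies $\sj_y^*u_K$ with $e_y$, naturally in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The category $\cQ$ satisfies condition (i) of Theorem \ref{thm:rec} by the definition of $\cT$. The unit $\mathsf c(K)\to\sj_{w*}K$ is $\sF_{w^{-1}}u_K$, and its $yw$-component is $\sj_y^*u_K$. So Proposition \ref{prop:unit} gives condition (ii). Together with Section \ref{sec:constant}, we obtain equivalences
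\[
\cQ\cong\mathcal E\cong\cA_T
\]
that take $\sj_w^*$ to $j_w^*$ and $\mathsf c$ to $c$.

The isomorphisms $\mathsf c\cong\sF_z\mathsf c$ and $c\cong\mathcal F_zc$ have scalar components. So $\sF_z$ and $\mathcal F_z$ both correspond to translation of indices on $\mathcal E$.

Translations by elements of $G$ commute with $c$, with $\mathsf c$ and with the component functors. The same is true of Frobenius, with the weight zero normalization of the Satake equivalence, because $F_s$ is normalized so that $\epsilon_s$ is defined over $\kappa$ \cite[Section 7.3]{MF1}. On both sides these functors therefore correspond to the evident functors on $\mathcal E$.

By the definition of $\tilde\cC$, the functor $\tilde\cC\to\cQ$ is fully faithful. The category $\tilde\cC$ contains each $\sj_{w*}K$, by Lemma \ref{lem:I}(1). It is closed under kernels, by the long exact sequence for $\Ext$. Every $M\in\cQ$ is the kernel of a map
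\[
\bigoplus_w\sj_{w*}\sj_w^*M\longrightarrow\bigoplus_w\sj_{w*}K_w
\]
for suitable $K_w$. This map lifts to $\tilde\cC$, and the kernel of the lift is a preimage of $M$. So $\tilde\cC\cong\cQ$.

Finally, each $M\in\tilde\cC$ embeds in $\bigoplus_w\sj_{w*}\sj_w^*M$. By Lemma \ref{lem:conv}, $M$ is $H$-equivariant if and only if all the $\sj_w^*M$ are.
\end{proof}

\subsection{Simple objects and examples}
The object $\overline{L_K}\langle\gamma\rangle$ lies in $\cC_\le$ exactly when $\gamma$ is a weight of $V_{\rho-\lambda_K}$. It survives in $\cQ$ exactly when this weight is extremal. By \eqref{eq:simple}, the simple objects of $\cA_T$ are thus indexed by a simple $K\in\Perv(\cB)$ and a coset in $W_J\backslash W$, where $J=\{s\mid K\notin\cN_s\}$. For $K=\IC_x$ this is \cite[Theorem 1.1]{MF1}.

In type $\mathbf A_1$ we have $\cT=0$, and $\cC_\le$ is the category of $\mathbb G_m$-equivariant perverse sheaves on $\mathbb A^2$. In type $\mathbf A_2$, the category $\cT$ has a single simple object. It corresponds to the constant sheaf on $\cB$ and the zero weight of the adjoint representation.

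\end{document}
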